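\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\sX{{\mathsf X}}\def\sU{{\mathsf U}}\def\sY{{\mathsf Y}}\def\sP{{\mathsf P}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cE{{\mathcal E}}
\def\E{{\mathbb E}}\def\Pr{{\mathbf P}}\def\1{{\mathbf 1}}
\def\d{{\mathrm d}}\def\eps{\varepsilon}\def\tv{d_{\rm TV}}
\def\cl{\operatorname{cl}}

\title{Sequential Empirical Coordination for Arbitrary\\ Test Classes and Controlled States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimum output entropy needed for sequential empirical coordination with respect to an arbitrary uniformly bounded class of test functions, when the states may depend on past actions. The earlier characterization required a universal Glivenko--Cantelli class and uncontrolled states. The limit is a minimum of directed information, with fidelity measured by an explicit enlargement of the test class. We also find the exact strong converse exponent. A fixed-rate code for $N$ copies beats the distortion-rate function by $2\kappa$ with probability at most $((1-\kappa)e^\kappa)^N$, whatever the horizon, the alphabets, and the dynamics. This bound is optimal up to a factor of $e\sqrt N$ for every $N$ and $\kappa$.
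\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ controller} that steers many systems over one digital link has only a compressed description of their states. Sequential rate-distortion theory \cite{Tat} studies the required rate when performance is an additive cost. Empirical coordination, introduced by Cuff, Permuter, and Cover \cite{CPC}, asks instead that the frequencies of state-action pairs across $N$ copies be close to a target law.

On finite alphabets, closeness can be measured in total variation. Raginsky \cite{Rag} treated standard Borel alphabets by using the largest deviation over a class $\cF$ of bounded test functions. Shafieepoorfard and Raginsky \cite{SR} extended this to processes of duration $T$ that are coded causally. They showed that the minimum output entropy is asymptotically a minimum of mutual information over causal policies, under two hypotheses: $\cF$ is a universal Glivenko--Cantelli class, and the actions do not affect the states. Their converse concerns expected distortion, and their achievability theorem comes with no rate of convergence.

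Later work has proceeded along two lines. For finite alphabets and $T=1$, Mylonakis et al.~\cite{MSS} studied coordination under a fidelity criterion, and Massicot et al.~\cite{MCL} obtained a second-order expansion. For general controlled systems with an additive cost, Atay et al.~\cite{ACK} showed that the optimal expected rate is within a logarithmic gap of a directed information. They apply the strong functional representation lemma \cite{LEG} at each stage and use random time-sharing. Stavrou and He \cite{SH} use the same lemma, with common randomness, under perception constraints. These results do not cover a supremum over a class for which the uniform law of large numbers fails, and they give no strong converse for controlled systems.

Our main contribution is to remove both hypotheses of \cite{SR}. For every bounded class and every controlled source, we identify the limit $R_T^*(\Delta)$ of the output entropy (Theorems~\ref{thm:ach} and~\ref{thm:conv}). The formula has to change: with finitely many actions, the earlier formula fails on some source for \emph{every} countable class that is not universal Glivenko--Cantelli (Proposition~\ref{prop:nec}). In the same generality, we find the exact strong converse exponent (Theorem~\ref{thm:exp}) and the best lower bound on it that holds for all problems and all horizons (Theorem~\ref{thm:free} and Proposition~\ref{prop:sharp}). Finally, we give a finite-$N$ achievability bound for deterministic codes that is uniform in $T$ and has the optimal order in the worst case (Theorem~\ref{thm:finite}). We do not determine the second-order term of each individual problem.

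Several tools are borrowed. The codes use the Poisson functional representation \cite{LEG,LA}, applied stage by stage as in \cite{ACK}. The limiting discrepancy of a class that is not Glivenko--Cantelli was computed by Talagrand \cite{Tal}; we prove the version that we need. Conditioning on success is an established route to strong converses \cite{TW}, and we use a martingale inequality of Harremo\"es \cite{Har}. There are two main new steps. First, the dependence that a code creates among the copies cannot reduce the discrepancy below its i.i.d.\ limit. Second, a law with slightly wrong dynamics can be turned into a law with the right dynamics, with no increase in information and at a cost independent of $T$.

\subsection{Contents of the paper}

Section~\ref{sec:pre} defines the enlarged test class, and Section~\ref{sec:form} states the coding problem. Section~\ref{sec:main} contains the coding theorems. Section~\ref{sec:ex} gives examples, sharpness results, and the finite-$N$ bound. Appendix~\ref{app:disc} treats the limiting discrepancy, and Appendix~\ref{app:lem} proves three technical lemmas.

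\section{Preliminaries and Notation}\label{sec:pre}

All spaces are standard Borel, logarithms are natural, and $\inf\varnothing=\infty$. We write $[N]=\{1,\dots,N\}$, $\langle P,f\rangle=\int f\,\d P$, and $\tv(P,P')=\sup_A|P(A)-P'(A)|$. The empirical measure of $y_{[N]}=(y_1,\dots,y_N)$ is $\sP_{y_{[N]}}$.

\subsection{Classes of test functions}

Let $\cF$ be a nonempty class of Borel functions $\sY\to[-1,1]$, and put
\[
\|P-Q\|_\cF=\sup_{f\in\cF}|\langle P,f\rangle-\langle Q,f\rangle|.
\]
The class is \emph{$P$-Glivenko--Cantelli} ($P$-GC) if $\|\sP_{Y_{[N]}}-P\|_\cF\to0$ a.s.\ for i.i.d.\ $Y_n\sim P$. For bounded classes this is equivalent to convergence in mean. The class is \emph{universal Glivenko--Cantelli} (uGC) if it is $P$-GC for all $P$.

\begin{definition}
Let $\cG_Q=\{\pm(f-\langle Q,f\rangle):f\in\cF\}$. For $y\in\sY^k$, let $C_Q(y)\subset[-2,2]^k$ be the closure of $\{(g(y_1),\dots,g(y_k)):g\in\cG_Q\}$. The \emph{sample closure} $\cl_P\cG_Q$ consists of all Borel $g:\sY\to[-2,2]$ such that
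\[
(g(y_1),\dots,g(y_k))\in C_Q(y)\quad\text{for every $k$ and $P^{\otimes k}$-almost every $y$}.
\]
The \emph{discrepancy} of $P$ from $Q$ is
\[
\rho(P,Q)=\sup\{\langle P,g\rangle:g\in\cl_P\cG_Q\}.
\]
\end{definition}

Thus we add to the centered class every function that it can imitate on almost every finite sample. The sample closure depends on $P$ only through its null sets.

Some measurability is needed for expected suprema to make sense. Our convention is that $y\mapsto\operatorname{dist}(a,C_Q(y))$ is universally measurable for all $Q$, $k$, and $a$. This holds if $\cF$ is countable or, more generally, has a jointly Borel parametrization by a standard Borel space \cite{Dud}. For uGC classes, our proofs need only the measurability of $y\mapsto\|\sP_y-Q\|_\cF$, which is implicit in \cite{SR}.

\begin{proposition}\label{prop:rho}
The discrepancy has the following properties.
\begin{itemize}
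\item[(a)] If the law of $Y_{[N]}$ is absolutely continuous with respect to $P^{\otimes N}$, and its $N$ marginals average to $P$, then $\E\|\sP_{Y_{[N]}}-Q\|_\cF\ge\rho(P,Q)$.
\item[(b)] For i.i.d.\ $Y_n\sim P$, we have $\|\sP_{Y_{[N]}}-Q\|_\cF\to\rho(P,Q)$ in mean and in probability.
\item[(c)] $\rho(P,Q)\ge\|P-Q\|_\cF$, with equality if $\cF$ is $P$-GC.
\item[(d)] $\rho(\cdot,Q)$ is convex, and $|\rho(P,Q)-\rho(P',Q)|\le2\tv(P,P')$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:disc}. Part (b) is a form of Talagrand's result \cite{Tal}.

\subsection{Information-theoretic preliminaries}

We use the chain rule, the data processing inequality, and the joint convexity of the relative entropy $D$. We also use two standard inequalities. If $P$ has marginals $P_n$, and $\nu$ is any kernel, then
\begin{align}
D\Big(P\,\Big\|\bigotimes_nQ_n\Big)&\ge\sum_nD(P_n\|Q_n),\label{eq:super}\\
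I(A;B|C)&\le\E\,D\big(P_{B|A,C}\,\|\,\nu(\cdot|C)\big).\label{eq:gold}
\end{align}
Equality holds in \eqref{eq:gold} for $\nu=P_{B|C}$.

\section{Problem Formulation}\label{sec:form}

Fix a state space $\sX$, an action space $\sU$, a horizon $T$, and a class $\cF$ on $\sY=\sX\times\sU$. A \emph{controlled source} is a sequence of kernels $\mu^{(t)}(\d x_t|x_{[t-1]},u_{[t-1]})$, $t\in[T]$. A \emph{policy} is a sequence of kernels $\pi^{(t)}(\d u_t|x_{[t]},u_{[t-1]})$. Together they define the \emph{strategic measure} $\bigotimes_t(\mu^{(t)}\otimes\pi^{(t)})$ on the trajectory space $\sY^T$. We fix a target policy and denote by $Q_t$ the resulting law of $(X_t,U_t)$. In \cite{SR}, the kernels $\mu^{(t)}$ do not depend on the actions.

\begin{definition}
A \emph{sequential $N$-code} $\gamma$ consists of Borel maps $\gamma_t:\sX^{t\times N}\to\sU^N$, $t\in[T]$, each taking countably many values. Its \emph{size} $|\gamma|$ is the number of $T\times N$ action arrays that it can produce.
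\end{definition}

The code acts on $N$ copies of the source. Given the entire past, the states $X_{t,1},\dots,X_{t,N}$ are independent, and $X_{t,n}$ has law $\mu^{(t)}(\cdot|X_{[t-1],n},U_{[t-1],n})$. The actions are $U_{t,[N]}=\gamma_t(X_{[t],[N]})$. We write $\mathbf X$ and $\mathbf U$ for the full arrays, and $Z_n\in\sY^T$ for the trajectory of copy $n$. The realized distortion is
\[
\psi_N=\frac1T\sum_{t\in[T]}\big\|\sP_{X_{t,[N]},U_{t,[N]}}-Q_t\big\|_\cF\in[0,2].
\]
For $R\ge0$, we study the operational quantities
\begin{align*}
\widehat R_{T,N}(\Delta)&=\inf_\gamma\Big\{\frac{H(\mathbf U)}{NT}:\E\psi_N\le\Delta\Big\},\\
p_{T,N}(R,\Delta)&=\sup_\gamma\big\{\Pr[\psi_N\le\Delta]:|\gamma|\le e^{NTR}\big\}.
\end{align*}
The first is the operational rate-distortion function of \cite{SR}. The second is the best success probability at a fixed rate.

\section{Main Results}\label{sec:main}

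Let $P$ be any law on $\sY^T$, not necessarily strategic, and let $P_t$ be its marginal at time $t$. Denote its conditional laws by
\[
\tilde\mu^{(t)}=P_{X_t|X_{[t-1]},U_{[t-1]}},\qquad
\sigma^{(t)}=P_{U_t|X_{[t]},U_{[t-1]}},\qquad
\nu^{(t)}=P_{U_t|U_{[t-1]}}.
\]
With $I_t(P)=I_P(X_{[t]};U_t|U_{[t-1]})$, define
\[
I(P)=\sum_tI_t(P),\qquad
V(P)=\sum_t\E_PD(\tilde\mu^{(t)}\|\mu^{(t)}),\qquad
\Phi(P)=\frac1T\sum_t\rho(P_t,Q_t).
\]
Here $I$ is the directed information from states to actions. The functional $V$ measures the violation of the dynamics, and it vanishes exactly on strategic measures. The fundamental limits will be
\begin{align}
R_T^*(\Delta)&=\inf\{I(P)/T:\ V(P)=0,\ \Phi(P)\le\Delta\},\label{eq:Rstar}\\
\Delta_T^*(R)&=\inf\{\Phi(P):\ V(P)=0,\ I(P)\le TR\},\nonumber\\
\cE_T(R,\Delta)&=\inf\{V(P)+(I(P)-TR)^+:\ \Phi(P)\le\Delta\}.\nonumber
\end{align}
Let $R_T(\Delta)$ denote \eqref{eq:Rstar} with $\|P_t-Q_t\|_\cF$ in place of $\rho(P_t,Q_t)$. By Proposition~\ref{prop:rho}(c), $R_T^*\ge R_T$, with equality for uGC classes. For an uncontrolled source, $R_T$ is the function of \cite{SR}. Hence Theorems~\ref{thm:ach} and~\ref{thm:conv} below contain the two main theorems of that paper.

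We record some convexity properties. For $u\in\sU^T$, let $\mu_u(\d x)=\bigotimes_t\mu^{(t)}(\d x_t|x_{[t-1]},u_{[t-1]})$, and set
\[
P^\circ(\d x,\d u)=P_{U_{[T]}}(\d u)\,\mu_u(\d x).
\]
This is the strategic measure of the policy $(\nu^{(t)})$, which ignores the states. The chain rule gives
\[
J(P):=D(P\|P^\circ)=I(P)+V(P).
\]
Since $P^\circ$ is affine in $P$, the functional $J$ is convex. So is $V$, whose $t$th term is the relative entropy of $P_{X_{[t]},U_{[t-1]}}$ with respect to $P_{X_{[t-1]},U_{[t-1]}}\otimes\mu^{(t)}$. Thus $I$ is convex on the convex set of strategic measures, and
\[
V+(I-TR)^+=\max\{V,\,J-TR\}
\]
is convex everywhere. As $\Phi$ is also convex, $R_T$, $R_T^*$, and $\cE_T$ are convex and nonincreasing in $\Delta$.

\begin{theorem}[Achievability]\label{thm:ach}
Let $R_T^*(\Delta)<\infty$ and $\eps>0$. There are sequential $N$-codes of size at most $e^{NT(R_T^*(\Delta)+\eps)}$ for which $\Pr[\psi_N\le\Delta+\eps/2]\to1$. In particular, for all large $N$,
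\[
\widehat R_{T,N}(\Delta+\eps)\le R_T^*(\Delta)+\eps.
\]
\end{theorem}

\begin{proof}
Choose a strategic $P$ with $\Phi(P)\le\Delta$ and $I(P)/T\le R_T^*(\Delta)+\eps/2$. Lemma~\ref{lem:sim} gives a random code $\gamma^W$ that sends an integer $K_t$ at time $t$ and makes the trajectories i.i.d.\ with law $P$. By that lemma and Proposition~\ref{prop:rho}(b), the event
\[
\psi_N\le\Delta+\eps/2,\qquad K_t\le e^{N(I_t(P)+\eps/2)}\ \text{ for all }t
\]
has probability tending to one. For each $N$, fix a value of $W$ for which the conditional probability is at least as large. Modify this code to send $1$ whenever an index exceeds its bound. The result is a tree code of the stated size, and nothing changes on the event above. The last claim follows from $\psi_N\le2$ and $H(\mathbf U)\le\log|\gamma|$.
\end{proof}

\begin{theorem}[Converse]\label{thm:conv}
For all $N$, $T$, and $\Delta$, we have $\widehat R_{T,N}(\Delta)\ge R_T^*(\Delta)$.
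\end{theorem}

\begin{proof}
Take a code with $\E\psi_N\le\Delta$, and apply Lemma~\ref{lem:single} to the sure event. It gives a law $P$ with $V(P)=0$, $I(P)\le H(\mathbf U)/N$, and $\Phi(P)\le\Delta$.
\end{proof}

\begin{corollary}
Let $\Delta_0=\inf\{\Delta:R_T^*(\Delta)<\infty\}$. For every $\Delta\ne\Delta_0$,
\[
\lim_{N\to\infty}\widehat R_{T,N}(\Delta)=R_T^*(\Delta).
\]
\end{corollary}

\begin{proof}
Below $\Delta_0$, both sides are infinite. Above $\Delta_0$, the convex function $R_T^*$ is continuous, so we apply Theorem~\ref{thm:ach} at $\Delta-\eps$ and let $\eps\downarrow0$.
\end{proof}

At $\Delta_0$, the slack in Theorem~\ref{thm:ach} cannot be dropped. For a fair binary state, one action, and one nonconstant test function, $R_1^*(0)=0$, whereas $\widehat R_{1,N}(0)=\infty$ for all $N$.

We next consider rates below the limit. The exponent has the same form as the correct-decoding exponent of classical lossy source coding \cite{CK}.

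\begin{theorem}[Strong converse exponent]\label{thm:exp}
For all $N$, $T$, $R\ge0$, and $\Delta$,
\[
p_{T,N}(R,\Delta)\le e^{-N\cE_T(R,\Delta)}.
\]
If $\Delta\ne\Delta_1:=\inf\{\Phi(P):J(P)<\infty\}$, then $-\frac1N\log p_{T,N}(R,\Delta)\to\cE_T(R,\Delta)$.
\end{theorem}

\begin{proof}
Suppose that $|\gamma|\le e^{NTR}$ and $\Pr[\psi_N\le\Delta]=e^{-Nb}>0$. Lemma~\ref{lem:single}, applied to this event, gives a law $P$ with
\begin{equation}\label{eq:three}
V(P)\le b,\qquad J(P)\le TR+b,\qquad\Phi(P)\le\Delta.
\end{equation}
Hence $\cE_T(R,\Delta)\le b$. This proves the bound, and also the limit when $\Delta<\Delta_1$.

For $\Delta>\Delta_1$, the function $\cE_T(R,\cdot)$ is continuous at $\Delta$. It therefore suffices to attain the exponent $V(P)+(I(P)-TR)^+$ for each $P$ with $J(P)<\infty$ and $\Phi(P)<\Delta$. Choose versions with $\tilde\mu^{(t)}\ll\mu^{(t)}$ at every history, and let $L=\prod_t\d\tilde\mu^{(t)}/\d\mu^{(t)}$. Then $\E_P\log L=V(P)$. For any fixed code, the law of the trajectories under the source $\tilde\mu$ has density $\prod_nL(Z_n)$ with respect to their law under $\mu$.

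Apply Lemma~\ref{lem:sim} to the source $\tilde\mu$, for which $P$ is strategic. Fix $\eps>0$. By that lemma, Proposition~\ref{prop:rho}(b), and the law of large numbers, for large $N$ there is a value of $W$ for which the event
\[
A=\Big\{\psi_N\le\Delta,\ \ \prod_nL(Z_n)\le e^{N(V(P)+\eps)},\ \ K_t\le e^{N(I_t(P)+\eps)}\text{ for all }t\Big\}
\]
has probability at least $1/2$ under $\tilde\mu$.

At most $e^{N(I(P)+T\eps)}$ index paths $K_{[T]}$ occur on $A$. Keep the $\lfloor e^{NTR}\rfloor$ paths that carry the most probability within $A$, or all of them if there are fewer. Let the code run unchanged as long as its index sequence is a prefix of a kept path. When the next index would violate this, complete the current prefix along a fixed kept path. The new code is sequential and has size at most $e^{NTR}$. Changing measure on $A$, its success probability under $\mu$ is at least
\[
\tfrac12\,e^{-N(V(P)+\eps)}\min\big\{1,\ \lfloor e^{NTR}\rfloor e^{-N(I(P)+T\eps)}\big\}.
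\]
Let $N\to\infty$ and then $\eps\downarrow0$.
\end{proof}

In a controlled system, one atypical transition can alter the whole future, and there are $T$ chances for it to occur. One might therefore expect the strong converse to degrade as $T$ grows. It does not. Put
\[
\phi(\kappa)=-\kappa-\log(1-\kappa),\qquad0\le\kappa\le1.
\]
This function is convex and increasing, and $\phi(\kappa)\ge\kappa^2/2$.

\begin{theorem}[Horizon-free strong converse]\label{thm:free}
For every controlled source, every class $\cF$, all $N$, $T$, $R\ge0$, and all $\kappa\in(0,1)$,
\begin{equation}\label{eq:free}
p_{T,N}\big(R,\Delta_T^*(R)-2\kappa\big)\le e^{-N\phi(\kappa)}=\big((1-\kappa)e^\kappa\big)^N.
\end{equation}
\end{theorem}

\begin{proof}
Take a code of size at most $e^{NTR}$ with success probability $e^{-Nb}>0$. Let $P$ satisfy \eqref{eq:three} with $\Delta=\Delta_T^*(R)-2\kappa$. Lemma~\ref{lem:repair} gives a strategic $\widehat P$ with $I(\widehat P)\le TR$ and $\phi(\tv(P,\widehat P))\le b$. By Proposition~\ref{prop:rho}(d),
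\[
\Delta_T^*(R)\le\Phi(\widehat P)\le\Delta_T^*(R)-2\kappa+2\tv(P,\widehat P).
\]
Thus $\tv(P,\widehat P)\ge\kappa$, and so $b\ge\phi(\kappa)$.
\end{proof}

If $\Delta\ne\Delta_0$ and $R<R_T^*(\Delta)$, then $R<R_T^*(\Delta+\eps)$ for some $\eps>0$, and hence $\Delta<\Delta_T^*(R)$. The success probability therefore decays exponentially at every such rate.

\section{Examples and Bounds}\label{sec:ex}

\subsection{Necessity of the sample closure}

Let $T=1$, let $X$ be uniform on $[0,1]$, and let $\sU=\{0,1\}$. The target is $U=s(X)$, where $s(x)=\1\{x>1/2\}$. Let $\cF$ consist of the functions $\1_A(x)\1\{u\ne s(x)\}$, where $A$ is a finite union of rational intervals of total length at most $1/2$.

Every finite set is covered by such an $A$. Hence $\1\{u\ne s(x)\}$ lies in the sample closure, and $\rho(P,Q_1)=P[U\ne s(X)]$. On the other hand, $\|P-Q_1\|_\cF\ge\frac12P[U\ne s(X)]$, with equality when the error event is independent of $X$. Writing $h_2$ for the binary entropy, we obtain from the binary rate-distortion function
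\[
R_1^*(\Delta)=\log2-h_2(\Delta)>\log2-h_2(2\Delta)=R_1(\Delta),\qquad0<\Delta\le1/4.
\]
A gap of this kind is unavoidable.

\begin{proposition}\label{prop:nec}
Let $\sU$ be finite and $\cF$ countable. Then $R_1^*(\Delta)=R_1(\Delta)$ for all sources, all targets, and all $\Delta>0$ if and only if $\cF$ is uGC.
\end{proposition}

\begin{proof}
Only necessity remains. We use standard preservation properties of bounded classes \cite{VW}. The $\mu$-GC property survives finite sums and multiplication by a fixed bounded function. The sets $A$ for which $\mathcal H\1_A$ is $\mu$-GC are closed under countable unions. If $\mu(A)>0$, then $\mathcal H\1_A$ is $\mu$-GC exactly when $\mathcal H$ is $\mu(\cdot|A)$-GC. In particular, it suffices to prove that each $\cF_u=\{f(\cdot,u):f\in\cF\}$ is uGC.

Take any state law $\mu'$ and the target that always plays $u$. Then $R_1^*(\Delta)=R_1(\Delta)=0$ for all $\Delta>0$. Pinsker's inequality, compactness of the simplex on $\sU$, and Proposition~\ref{prop:rho}(d) give a law $\nu$ with $\rho(\mu'\otimes\nu,\mu'\otimes\delta_u)=0$. By Proposition~\ref{prop:rho}(c),
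\begin{equation}\label{eq:mix}
\langle\mu',f(\cdot,u)\rangle=\sum_v\nu(v)\langle\mu',f(\cdot,v)\rangle,\qquad f\in\cF.
\end{equation}
By Proposition~\ref{prop:rho}(b), $\cF$ is then $(\mu'\otimes\nu)$-GC. So $\cF_v$ is $\mu'$-GC whenever $\nu(v)>0$.

Now fix $\mu$. For each $v$, choose $A_v$ of maximal measure such that $\cF_v\1_{A_v}$ is $\mu$-GC. Suppose that $\mu(A_u)<1$. Choose a non-null set $B\subset A_u^c$ that lies either inside or outside each $A_v$, and put $\sU_0=\{v:B\subset A_v\}$. Take refining finite partitions of $B$ that generate its Borel sets, and apply \eqref{eq:mix} to $\mu'=\mu(\cdot|C)$ for each non-null cell $C$. By maximality, the resulting weights are supported on $\sU_0$.

Regard these weights as step functions on $B$, and take a weak-$*$ limit $(w_v)$ in $L^\infty(\mu)$ along a subsequence. The cell averages in \eqref{eq:mix} converge in $L^1$ by the martingale convergence theorem. Hence
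\[
f(x,u)=\sum_{v\in\sU_0}w_v(x)f(x,v)
\]
for almost every $x\in B$ and all of the countably many $f$. Thus $\cF_u\1_B$ is $\mu$-GC, contradicting the maximality of $A_u$.
\end{proof}

\subsection{Sharpness of the horizon-free strong converse}

\begin{proposition}\label{prop:sharp}
Fix $N$ and $\kappa\in(0,1)$. The supremum of the left side of \eqref{eq:free}, over all $T$, $R$, and finite-alphabet problems with a single test function, is at least $e^{-N\phi(\kappa)}/(e\sqrt N)$.
\end{proposition}

\begin{proof}
Fix $\kappa'\in(\kappa,1)$ and $q\in(0,1)$. Let $\sU=[m]$ and $\sX=[m]\cup\{\mathsf{done},\mathsf{failed}\}$. The last two states are absorbing, and $X_1$ is uniform on $[m]$. From $X_t\in[m]$, any action $U_t\ne X_t$ leads to $\mathsf{failed}$. The action $U_t=X_t$ leads to $\mathsf{done}$ with probability $q$, and otherwise to a fresh uniform state in $[m]$. The target policy always matches a state in $[m]$. The test function equals $1$ at $\mathsf{failed}$ and $-1$ elsewhere, so $\Phi(P)=\frac2T\sum_tP[X_t=\mathsf{failed}]$. Define $R$ by
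\[
TR=T\log2+\frac{1-\kappa'}q\log m.
\]

Let $P$ be strategic with $I(P)\le TR$, and put $a_t=P[U_t=X_t]$. Given $U_{[t-1]}$, each value of $X_t$ in $[m]$ has probability at most $1/m$. Data processing for the event $\{U_t=X_t\}$ therefore gives $I_t(P)\ge a_t\log m-\log2$. Consequently,
\[
P[X_t=\mathsf{done}]\le q\sum_sa_s\le1-\kappa'+\frac{2qT\log2}{\log m}.
\]
Also $P[X_t\in[m]]\le(1-q)^{t-1}$. Hence
\[
\Delta_T^*(R)\ge2\Big(\kappa'-\frac1{qT}-\frac{2qT\log2}{\log m}\Big)\ge2\kappa,
\]
if we choose first $T$ and then $m$ large enough.

Let $B=\lfloor(1-\kappa')N/q\rfloor$. Consider the code that scans the states in time order, matches the first $B$ that lie in $[m]$, and plays $1$ everywhere else. Its size is at most $2^{NT}m^B\le e^{NTR}$. The numbers of matches that the copies need in order to reach $\mathsf{done}$ are independent geometric variables with parameter $q$. If their sum is at most $B$, then $\psi_N=0$. This has probability $\Pr[\mathrm{Bin}(B,q)\ge N]$, which converges as $q\downarrow0$ to
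\[
\Pr[\mathrm{Poisson}((1-\kappa')N)\ge N]\ge e^{-(1-\kappa')N}\frac{((1-\kappa')N)^N}{N!}\ge\frac{e^{-N\phi(\kappa')}}{e\sqrt N}.
\]
Here we used $N!\le e\sqrt N(N/e)^N$. Finally, let $\kappa'\downarrow\kappa$.
\end{proof}

\subsection{A finite-blocklength upper bound}

Let $\eps_N=\sup_P\E\|\sP_{Y_{[N]}}-P\|_\cF$, where the $Y_n$ are i.i.d.\ with law $P$ on $\sY$. For indicators of a class of VC dimension $v$, we have $\eps_N=O(\sqrt{v/N})$ \cite{Dud}. The next bound is attained by a single deterministic code, without random time-sharing.

\begin{theorem}\label{thm:finite}
If $R_T(\Delta)<\infty$, then for every $N$,
\[
\widehat R_{T,N}(\Delta+4\eps_N)\le R_T(\Delta)+2\eta,\qquad\eta=\frac{\log(NR_T(\Delta)+2)+2}N.
\]
\end{theorem}

\begin{proof}
If $\eps_N=0$, all test functions are constant and the claim is trivial. Otherwise, put $\Delta'=\Delta+2\eps_N$ and $\lambda=(R_T(\Delta)-R_T(\Delta'))/(2\eps_N)$. Convexity and monotonicity give
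\begin{equation}\label{eq:slope}
R_T(d)\ge R_T(\Delta')-\lambda(d-\Delta')^+\qquad\text{for all }d.
\end{equation}
Apply Lemma~\ref{lem:sim} to a law $P$ that is feasible for $R_T(\Delta')$. Set
\[
h(w)=\frac{H(K_{[T]}|W=w)}{NT},\qquad d(w)=\E[\psi_N|W=w].
\]
Since $1+\log2<2$, we can take $P$ so close to optimal that $\E h(W)\le R_T(\Delta')+\eta$. The triangle inequality and Jensen's inequality give $\E(d(W)-\Delta')^+\le\eps_N$. So the event $\{d(W)\le\Delta+4\eps_N\}$ has probability at least $1/2$.

Theorem~\ref{thm:conv}, applied to $\gamma^w$, gives $h(w)\ge R_T(d(w))$. By \eqref{eq:slope}, the function
\[
\xi(w)=h(w)-R_T(\Delta')+\lambda(d(w)-\Delta')^+
\]
is therefore nonnegative, and its mean is at most $\eta+\lambda\eps_N$. Hence some $w$ with $d(w)\le\Delta+4\eps_N$ has $\xi(w)\le2\eta+2\lambda\eps_N$. For this $w$,
\[
h(w)\le R_T(\Delta')+2\lambda\eps_N+2\eta=R_T(\Delta)+2\eta.\qedhere
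\]
\end{proof}

For example, let $\sU$ be finite, so that $R_T(0)\le\log|\sU|$. For $\Delta>4\eps_N$, convexity then gives, for every source and every horizon,
\[
0\le\widehat R_{T,N}(\Delta)-R_T(\Delta)\le\frac{4\eps_N}\Delta\log|\sU|+\frac{2\log(N\log|\sU|+2)+4}N.
\]

The order $\eps_N$ cannot be improved in general. Let $T=1$ and $X=(X',X'')$, where $X'$ is a fair bit and $X''$ is independent and uniform on $[v]$. Let $\sU=\{0,1\}$, let the target be $U=X'$, and take
\[
\cF=\{\tfrac12\1\{u\ne x'\}\pm\tfrac12\1_A(x''):A\subset[v]\}.
\]
Then $2\psi_N$ is the fraction of errors plus the total variation distance of $\sP_{X''_{[N]}}$ from the uniform law. For $N\ge v\ge2$, both $\eps_N$ and the mean $e_N$ of this distance have order $\sqrt{v/N}$. For $0<\Delta<1/4$, we have $R_1(\Delta)=\log2-h_2(2\Delta)$, and the binary rate-distortion converse gives $\widehat R_{1,N}(\Delta)\ge R_1(\Delta-e_N/2)$.

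\appendices

\section{The Limiting Discrepancy of an Arbitrary Class}\label{app:disc}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
We start from the identity
\begin{equation}\label{eq:max}
\|\sP_{y_{[N]}}-Q\|_\cF=\max_{a\in C_Q(y_{[N]})}\frac1N\sum_na_n.
\end{equation}

(a) Let $g\in\cl_P\cG_Q$. By absolute continuity and \eqref{eq:max}, $\|\sP_{Y_{[N]}}-Q\|_\cF\ge\frac1N\sum_ng(Y_n)$ a.s. Take expectations and then the supremum over $g$.

(c) The inequality holds because $\cG_Q\subset\cl_P\cG_Q$. If $\cF$ is $P$-GC, then $\|\sP_{Y_{[N]}}-Q\|_\cF\to\|P-Q\|_\cF$ for an i.i.d.\ sample, and (a) gives equality. This also proves (b) for such classes.

(b) Changing one sample point changes \eqref{eq:max} by at most $2/N$, so its variance tends to zero by the Efron--Stein inequality. In view of (a), it suffices to find $g\in\cl_P\cG_Q$ with
\[
\langle P,g\rangle\ge c:=\limsup_N\E\|\sP_{Y_{[N]}}-Q\|_\cF.
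\]

By the measurable maximum theorem, we can select a maximizer $\alpha^N$ in \eqref{eq:max} measurably. After a uniform random permutation, the pairs $(Y_n,\alpha_n^N)$, $n\in[N]$, are exchangeable. The $Y_n$ remain i.i.d., and $\alpha^N_{[k]}\in C_Q(Y_{[k]})$ for $k\le N$. Fix a Polish topology on $\sY$. By tightness, the finite-dimensional laws converge along a subsequence to those of an infinite exchangeable sequence $(Y_n,\alpha_n)$, with the $Y_n$ i.i.d.\ from $P$ and $\E\alpha_1=c$.

We claim that $\alpha_{[k]}\in C_Q(Y_{[k]})$ a.s. By Lusin's theorem, there is a compact $F\subset\sY^k$ with $P^{\otimes k}(F)\ge1-\eps$ on which $\operatorname{dist}(a,C_Q(y))$ is continuous in $y$ for all rational $a$. This function is $1$-Lipschitz in $a$, so it is jointly continuous for $y\in F$. The set $\{(y,a):y\in F,\ a\in C_Q(y)\}$ is therefore closed. It has probability at least $1-\eps$ for each $N\ge k$, and hence also in the limit. Letting $\eps\downarrow0$ proves the claim.

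By de Finetti's theorem, the limiting sequence is a mixture of i.i.d.\ sequences with laws $\theta$ on $\sY\times[-2,2]$. Almost every $\theta$ has first marginal $P$, by the law of large numbers. By the claim, almost every $\theta$ satisfies $\theta^{\otimes k}\{a\in C_Q(y)\}=1$ for all $k$. Choose one such $\theta$ with $\int a\,\d\theta\ge c$. Disintegrate it as $P(\d y)\theta_y(\d a)$, and define the Borel function
\[
g(y)=\max\operatorname{supp}\theta_y.
\]
For $P^{\otimes k}$-almost every $y$, the closed set $C_Q(y)$ has full measure under $\bigotimes_i\theta_{y_i}$. It therefore contains the product of the supports, and in particular $(g(y_1),\dots,g(y_k))$. Thus $g\in\cl_P\cG_Q$, and $\langle P,g\rangle\ge\int a\,\d\theta\ge c$.

(d) If $P$ is a proper mixture of $P'$ and $P''$, then $P',P''\ll P$. Hence $\cl_P\cG_Q\subset\cl_{P'}\cG_Q\cap\cl_{P''}\cG_Q$, and convexity follows. For the Lipschitz bound, couple i.i.d.\ samples from $P$ and $P'$ so that each pair differs with probability $\tv(P,P')$, and apply (b).
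\end{proof}

\section{Technical Lemmas}\label{app:lem}

The first lemma is the Poisson functional representation \cite{LEG,LA}, used at each stage as in \cite{ACK}.

\begin{lemma}\label{lem:sim}
Let $P$ be strategic, with $r=I(P)/T<\infty$. For each $N$, there is a random sequential $N$-code $\gamma^W$, with $W$ drawn before the source starts, that operates as follows. At time $t$, it computes a positive integer $K_t$ from $W$ and the history, and $U_{t,[N]}$ is a function of $(W,K_{[t]})$. Averaged over $W$, the trajectories are i.i.d.\ with law $P$. Moreover, $\Pr[K_t>e^{N(I_t(P)+\eps)}]\to0$ for each $\eps>0$, and
\[
\frac{H(K_{[T]}|W)}{NT}\le r+\frac{\log(Nr+2)+1+\log2}N.
\]
\end{lemma}

\begin{proof}
Choose versions with $\sigma^{(t)}\ll\nu^{(t)}$ at every history, with jointly Borel densities. At time $t$, let $\bar\sigma$ and $\bar\nu$ be the products of these kernels over the $N$ current histories, and let $\ell=\d\bar\sigma/\d\bar\nu$. Note that $\bar\nu$ depends only on past actions.

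Let $W=(W_t)$ have independent components. Each $W_t$ consists of the arrival times $\tau_1<\tau_2<\cdots$ of a unit-rate Poisson process and an independent i.i.d.\ uniform sequence. Use the uniform variables and the past actions to generate, measurably, i.i.d.\ candidates $\bar U_k\sim\bar\nu$. Set
\[
K_t=\arg\min_k\tau_k/\ell(\bar U_k),\qquad U_{t,[N]}=\bar U_{K_t},
\]
with $K_t=1$ if there is no unique minimizer. For fixed $W$, this is a sequential code with countable ranges.

Condition on the history, which is independent of $W_t$. By the mapping theorem, the points $(\bar U_k,\tau_k/\ell(\bar U_k))$ with $\ell(\bar U_k)>0$ form a Poisson process of intensity $\bar\sigma\otimes\mathrm{Leb}$. So $U_{t,[N]}\sim\bar\sigma$, and the minimal score is an independent unit exponential. By induction on $t$, the trajectories have law $P^{\otimes N}$.

Given the selected candidate $u$ and its score $s$, the other points $(\bar U_k,\tau_k)$ form a Poisson process of intensity $\bar\nu\otimes\mathrm{Leb}$ restricted to the points with larger scores. The expected number of them arriving before time $s\ell(u)$ is at most $s\ell(u)$. Writing $\ell_t=\ell(U_{t,[N]})$, we get
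\[
\E[K_t\,|\,X_{[t],[N]},U_{[t],[N]}]\le1+\ell_t.
\]
Now $\log\ell_t$ is a sum of $N$ i.i.d.\ integrable variables with mean $I_t(P)$. The tail bound follows from the law of large numbers and Markov's inequality.

Since $\E[1/\ell_t]\le1$, Jensen's inequality also gives
\[
\E\log K_t\le NI_t(P)+\E\log(1+1/\ell_t)\le NI_t(P)+\log2.
\]
Put $a=Nr+\log2$. Compare the law of each $K_t$ with the law proportional to $k^{-1-1/a}$, whose normalizing sum is at most $1+a$. This yields $\frac1T\sum_tH(K_t)\le a+1+\log(1+a)$, which implies the entropy bound.
\end{proof}

The second lemma reduces a code to a single trajectory. Its last inequality is what allows an arbitrary class $\cF$, and it depends on the code having countable range.

\begin{lemma}\label{lem:single}
Fix a sequential $N$-code and an event $A$ of probability $e^{-Nb}>0$, determined by the trajectories. Let $\widetilde\Pr=\Pr[\,\cdot\,|A]$, and let $\widetilde H$ be the entropy of $\mathbf U$ under $\widetilde\Pr$. Let $P$ be the average of the laws of $Z_1,\dots,Z_N$ under $\widetilde\Pr$. Then
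\[
V(P)\le b,\qquad J(P)\le\widetilde H/N+b,\qquad\Phi(P)\le\E[\psi_N|A].
\]
\end{lemma}

\begin{proof}
Let ``past'' denote all states and actions before time $t$. By the chain rule and \eqref{eq:super},
\[
Nb=D(\widetilde\Pr\|\Pr)\ge\sum_t\sum_n\widetilde\E\,D\big(\widetilde\Pr_{X_{t,n}|\mathrm{past}}\,\big\|\,\mu^{(t)}(\cdot|X_{[t-1],n},U_{[t-1],n})\big).
\]
Regard $n$ as uniform on $[N]$. The second argument of $D$ depends only on the past of the selected copy. Conditioning on that past and using convexity, we see that the right side is at least $NV(P)$.

Next, let $\mathbf u$ be an action array with columns $u_n$. Multiplying the kernels gives
\begin{equation}\label{eq:joint}
\Pr[\mathbf X\in\d\mathbf x,\ \mathbf U=\mathbf u]=\1\{\gamma(\mathbf x)=\mathbf u\}\bigotimes_n\mu_{u_n}(\d x_n).
\end{equation}
Hence the density of $\widetilde\Pr_{\mathbf X|\mathbf U=\mathbf u}$ with respect to $\bigotimes_n\mu_{u_n}$ takes only the values $0$ and $e^{Nb}/\widetilde\Pr[\mathbf U=\mathbf u]$. By \eqref{eq:super},
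\[
Nb-\log\widetilde\Pr[\mathbf U=\mathbf u]\ge\sum_nD\big(\widetilde\Pr_{X_{[T],n}|\mathbf U=\mathbf u}\,\big\|\,\mu_{u_n}\big)=\sum_nJ\big(\widetilde\Pr_{Z_n|\mathbf U=\mathbf u}\big).
\]
Averaging over $\mathbf u$ and using the convexity of $J$ gives $Nb+\widetilde H\ge NJ(P)$.

Finally, only countably many columns $u$ occur in the outputs of $\gamma$. Let $\Lambda$ be a mixture, with positive weights, of the corresponding laws $\mu_u\otimes\delta_u$. By \eqref{eq:joint}, $\widetilde\Pr\ll\Lambda^{\otimes N}$, and so $P\ll\Lambda$. Put $F=\{\d P/\d\Lambda>0\}$. Since $P(F)=1$, all the $Z_n$ lie in $F$ almost surely under $\widetilde\Pr$. On $F^N$, the measures $\Lambda^{\otimes N}$ and $P^{\otimes N}$ have the same null sets. Therefore
\[
\widetilde\Pr\ll P^{\otimes N}.
\]
Project onto time $t$, apply Proposition~\ref{prop:rho}(a), and average over $t$.
\end{proof}

The third lemma restores the correct dynamics.

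\begin{lemma}\label{lem:repair}
Let $b,r\in[0,\infty)$, and suppose that $V(P)\le b$ and $J(P)\le r+b$. Then there is a strategic $\widehat P$ with $I(\widehat P)\le r$ and $\phi(\tv(P,\widehat P))\le b$.
\end{lemma}

\begin{proof}
\emph{Step 1: a martingale inequality} \cite{Har}. Let $(L_t)_{t=0}^T$ be a nonnegative martingale with $L_0=1$, and let $S_t=\min_{s\le t}L_s$. We show that
\begin{equation}\label{eq:mart}
\phi(1-\E S_T)\le\E[L_T\log L_T].
\end{equation}
Terms with a zero prefactor are taken to be zero. Since $L_t=S_t$ whenever $S_t<S_{t-1}$, the martingale property gives
\[
\E[L_T\log S_T]=\sum_t\E\Big[L_t\log\frac{S_t}{S_{t-1}}\Big]=\sum_t\E\Big[S_t\log\frac{S_t}{S_{t-1}}\Big]\ge\E S_T-1,
\]
where we used $x\log(x/y)\ge x-y$. Jensen's inequality gives $\E[L_T\log(L_T/S_T)]\ge-\log\E S_T$. Adding the two bounds proves \eqref{eq:mart}. Its one-step case says that $\phi(\tv(P,Q))\le D(P\|Q)$ for any two laws.

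\emph{Step 2: a policy that abandons the state.} Let $P^\sigma$ be the strategic measure of the policy $(\sigma^{(t)})$ of $P$ under the true source. The chain rule gives $D(P\|P^\sigma)=V(P)<\infty$. Let $L_t$ be the density of $P$ with respect to $P^\sigma$ on the variables $(X_{[t]},U_{[t-1]})$. This is a $P^\sigma$-martingale with $L_0=1$. The two laws have the same action kernels, so $L_T=\d P/\d P^\sigma$.

Define a policy that starts in an \emph{active} mode. After observing $X_t$, an active policy stays active with probability $S_t/S_{t-1}$, and otherwise becomes inactive forever. It then draws $U_t$ from $\sigma^{(t)}$ if it is active, and from $\nu^{(t)}(\cdot|U_{[t-1]})$ if not. Let $P'$ be the resulting trajectory law under the true source, so that $V(P')=0$.

By induction, the law of $(X_{[t]},U_{[t-1]})$ restricted to the event that the policy is active at time $t$ is $S_t\,\d P^\sigma$. Since $S_t\le L_t$, this measure is dominated by the corresponding marginal of $P$. Apply \eqref{eq:gold} with the mode adjoined to $X_{[t]}$ and with reference kernel $\nu^{(t)}$. The inactive mode contributes nothing, so
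\[
I_t(P')\le\E_{P^\sigma}\big[S_t\,D(\sigma^{(t)}\|\nu^{(t)})\big]\le\E_PD(\sigma^{(t)}\|\nu^{(t)})=I_t(P).
\]
Moreover, both $P$ and $P'$ dominate $S_T\,\d P^\sigma$, so $\tv(P,P')\le1-\E_{P^\sigma}S_T$. With \eqref{eq:mart}, we obtain
\[
I(P')\le I(P),\qquad\phi(\tv(P,P'))\le V(P).
\]

\emph{Step 3: interpolation.} The strategic measure $P^\circ$ has $I(P^\circ)=0$, and Step 1 gives $\phi(\tv(P,P^\circ))\le J(P)$. If $J(P)\le b$, take $\widehat P=P^\circ$. Otherwise, write $b=(1-\beta)V(P)+\beta J(P)$ with $\beta\in[0,1)$, and take $\widehat P=(1-\beta)P'+\beta P^\circ$. By convexity,
\[
I(\widehat P)\le(1-\beta)I(P)=J(P)-b\le r
\]
and
\[
\phi(\tv(P,\widehat P))\le(1-\beta)V(P)+\beta J(P)=b.\qedhere
\]
\end{proof}

\end{document}
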